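\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Negative Powers of the Solution of the Saint Venant Problem:\\
An Elementary Proof of Integrability
\thanks{{\it Math Subject Classification.} Primary: 31B05, 35B50;
Secondary: 35J25, 52A20.
\newline
{\it Key words}: Saint Venant problem, Maximum Principle, barrier function,
conical point, polyhedron, cusp}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\Delta u=-1$ in a bounded domain $\Omega\subseteq\R^n$, with
$u=0$ on $\partial\Omega$. Carbery, Maz'ya, Mitrea and Rule proved that
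$u^{-\beta}$ is integrable for every $\beta\in(0,1)$ if $\Omega$ is a piecewise
$C^1$ domain with conical points, a polyhedron in $\R^3$, or a domain with an
outward cusp (subject to a sharp condition in the plane). We give a short proof
of the whole theorem by comparing $u$ with three explicit functions. No Green
function estimates, spherical eigenfunctions, boundary point lemmas or corner
asymptotics are used. The proof needs less smoothness than the original one,
and it covers polyhedra in every dimension. As a by-product we obtain a uniform
estimate for convex domains, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\Omega$ be a bounded open subset of $\R^n$, $n\geq2$, and let $u$ be the
solution of the Saint Venant problem
\begin{equation}\label{SV}
u\in W^{1,2}_0(\Omega),\qquad \Delta u=-1\ \text{ in }\Omega.
\end{equation}
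It is smooth and positive in $\Omega$. Prompted by questions about sublevel
sets, Carbery, Maz'ya, Mitrea and Rule \cite{CMMR} asked for which $\beta>0$
one has
\begin{equation}\label{fin}
\int_\Omega u(x)^{-\beta}\,dx<+\infty.
\end{equation}
For a ball the answer is $\beta<1$. Their main result,
\cite[Theorem~1.1]{CMMR}, says that conical points and polyhedral edges do not
shrink this range, and it determines exactly when a cusp does.

Lower bounds $u\geq c\,{\rm dist}(\cdot,\partial\Omega)^\alpha$ for positive
superharmonic functions had been studied earlier; see \cite{Ku}, \cite{MS}.
A single bound of this kind does not suffice here. It gives \eqref{fin} only for
$\beta<1/\alpha$, and an acute corner forces $\alpha\geq2$.

\subsection{Overview and motivation}

The proof in \cite{CMMR}, which is the only earlier one we know of, has four
parts. Domains of class $C^1$ are treated by a lower bound for the Green
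function, obtained from Harnack chains. Conical points are treated with the first
Dirichlet eigenfunction of a spherical domain, whose boundary behaviour comes from
a Hopf lemma in $C^{1,\alpha}$ domains. The Hopf lemma is used again for cusps.
Polyhedra require the asymptotic expansions of Kondrat'ev and of Maz'ya and
Plamenevskii, the Agmon--Douglis--Nirenberg estimates, and a division into cases
according to the vertex exponent and the dihedral angles.

We replace this machinery with three observations.
\begin{enumerate}
\item[(a)] Suppose that a wide and long cone can be translated to every point of
a set of diameter $d$ without leaving $\Omega$. Then that set contributes at most
$Cd^{\,n-2\beta}$ to \eqref{fin}. Near a $C^1$ point at most two such sets
suffice, and near a conical point their contributions form a geometric series.
\item[(b)] In a polyhedron, $2n\,u$ is at least the product of the distances to
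the two nearest face planes. One inscribed ball proves this, so vertices and
edges need no analysis at all.
\item[(c)] In a cusp, the natural barrier can be multiplied by a linear factor so
that it vanishes on the whole boundary of the cuspidal region.
\end{enumerate}
In each case the barrier is nonpositive on the \emph{entire} boundary of the
region of comparison. We therefore never need a preliminary lower bound for $u$
on part of that boundary, which is what the Harnack chains and the Hopf lemma
provide in \cite{CMMR}.

Several ingredients are borrowed. Homogeneous barriers in cones are classical
\cite{Mi}, \cite{Od}; see \cite[\S4]{RS} for their use in $C^1$ domains. A
difference of multiples of $x_n^p$ and $|x|^p$ also occurs within the barrier in
the appendix of \cite{CMMR}. The condition in (a) is a form of the uniform cone
property \cite{Ch}. Comparison with an inscribed ball is standard: see
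\cite[Remark~2.8]{CMMR} and \cite[Lemma~2.1]{MP}, where the ball is centred at
the point in question. The barrier that we modify in (c), and its integration by
slices, come from \cite[\S6.2]{CMMR}.

\subsection{Description of results and layout of the paper}

Write $x=(x',x_n)\in\R^{n-1}\times\R$. The boundary of an open set $U$ is
\emph{$C^1$ at} $x_0\in\partial U$ if it is a $C^1$ hypersurface near $x_0$. We
allow $U$ to lie on one side of it or on both. A point $P\in\partial\Omega$ is
\emph{conical} if $\Omega$ coincides near $P$ with $P+K$, where $K$ is an open
set with $tK=K$ for all $t>0$.

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^n$, $n\geq2$, be bounded and open, and let
$\beta\in(0,1)$. Each of the following hypotheses implies \eqref{fin}.
\begin{enumerate}
\item[(i)] $\partial\Omega$ is $C^1$ except at finitely many points, all of which
are conical.
\item[(ii)] $\partial\Omega$ is contained in a finite union of hyperplanes.
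\item[(iii)] $\partial\Omega$ is $C^1$ except at the origin, and
\[
\{x\in\Omega:\,x_n\leq1\}=\{x:\,0<x_n\leq1,\ |x'|<f(x_n)\},
\]
where $f\in C^2([0,1])$, $f(0)=f'(0)=0$ and $f>0$ on $(0,1]$. If $n=2$ and
$\beta>1/2$, it is further required that
$\int_0^1f(t)^{1-2\beta}\,dt<+\infty$.
\end{enumerate}
The last requirement in (iii) is also necessary for \eqref{fin}.
\end{theorem}

This contains \cite[Theorem~1.1]{CMMR}. There the cones in (i) have connected
$C^{1,\alpha}$ cross-sections (see \cite[Theorem~5.2]{CMMR}) and (ii) concerns
polyhedra in $\R^3$. In (iii) the boundary is $C^2$ away from the cusp, and
$f=\varepsilon\mathcal F$ with $\varepsilon$ small.

Section~\ref{s2} establishes the estimate in (a), and Section~\ref{s3} deduces
part (i). Parts (ii) and (iii) are proved in \S\ref{s41} and \S\ref{s42}. The
estimate for convex domains is in \S\ref{s43}; it plays no role in the proof of
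Theorem~\ref{main}. Throughout, $\beta\in(0,1)$ is fixed, $u$ solves \eqref{SV},
and balls are open.

\section{Barrier functions and sets satisfying a cone condition}\label{s2}

All our lower bounds come from the following form of the Maximum Principle.

\begin{lemma}\label{comp}
Let $D\subseteq\Omega$ be open and let $A>0$. If
$w\in C^2(D)\cap C^0(\overline D)$ satisfies $\Delta w\geq-A$ in $D$ and
$w\leq0$ on $\partial D$, then $w\leq Au$ in $D$.
\end{lemma}

\begin{proof}
The function $w-Au$ is subharmonic in the bounded set $D$. Since $u>0$, its upper
limit at each point of $\partial D$ is at most $0$.
\end{proof}

Set
\[
p:=2-\beta,\qquad \kappa:=\Bigl(\frac{p-1}{p+n-2}\Bigr)^{1/p},\qquad
M:=4^{1/\beta}.
\]
Then $1<p<2$, $\ \kappa^p<1/2$, and $1-p\beta=(1-\beta)^2>0$. For a unit vector
$e$ and $R>0$, consider the truncated cone
\[
\Gamma(e,R):=\{y\in\R^n:\ y\cdot e>\kappa|y|,\ |y|<R\}.
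\]

\begin{definition}
Let $U\subseteq\R^n$ be open. An open set $E\subseteq U$ of diameter
$d\in(0,+\infty)$ is \emph{admissible for} $U$ if $E+\Gamma(e,Md)\subseteq U$
for some unit vector $e$.
\end{definition}

\begin{proposition}\label{key}
If $E$ is admissible for $\Omega$ and has diameter $d$, then
\[
\int_Eu^{-\beta}\,dx\leq\frac{(2n)^\beta}{(1-\beta)^2}\,d^{\,n-2\beta}.
\]
\end{proposition}

\begin{proof}
Rotate so that $e=e_n$. Put $R:=Md$, and on $\Gamma:=\Gamma(e_n,R)$ define
\[
w(y):=R^\beta\bigl(y_n^p-\kappa^p|y|^p\bigr)-|y|^2.
\]
Since $0<y_n\leq|y|$ and $p<2$, the choice of $\kappa$ gives
\[
\Delta w=R^\beta p(p-1)\bigl(y_n^{p-2}-|y|^{p-2}\bigr)-2n\geq-2n.
\]
Moreover $w\leq0$ on $\partial\Gamma$: we have $w=-|y|^2$ where $y_n=\kappa|y|$,
and $w\leq R^{\beta+p}-R^2=0$ where $|y|=R$. For $z\in E$, apply
Lemma~\ref{comp} to $w(\cdot-z)$ in $z+\Gamma$. As $R^\beta=4d^\beta$, this yields
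\begin{equation}\label{axis}
2n\,u(z+te_n)\geq t^p\bigl(4d^\beta(1-\kappa^p)-t^\beta\bigr)\geq d^\beta t^p,
\qquad 0<t\leq d.
\end{equation}
Given $x\in E$, let $a(x'):=\inf\{s:(x',s)\in E\}<x_n$. Take $z=(x',s)\in E$ and
$t=x_n-s$ in \eqref{axis}, and let $s\to a(x')$. We obtain
\[
2n\,u(x)\geq d^\beta\bigl(x_n-a(x')\bigr)^p.
\]
On $E$ we have $x_n-a(x')\leq d$, and $x'$ stays in a cube of side $d$. By
Fubini's theorem,
\[
\int_Eu^{-\beta}\,dx\leq(2n)^\beta d^{-\beta^2}d^{\,n-1}\int_0^dt^{-p\beta}\,dt
=\frac{(2n)^\beta}{(1-\beta)^2}\,d^{\,n-2\beta}.\qedhere
\]
\end{proof}

The next lemma supplies admissible sets.

\begin{lemma}\label{cover}
Let $U\subseteq\R^n$ be open and $Q\subseteq\R^n$ compact, and suppose that
$\partial U$ is $C^1$ at every point of $Q\cap\partial U$. Then $Q\cap U$ is
covered by finitely many sets admissible for $U$.
\end{lemma}

\begin{proof}
By compactness it suffices to find, for each $x_0\in Q$, an $r>0$ such that
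$U\cap B(x_0,r)$ is a union of at most two admissible sets. If
$x_0\notin\partial U$, a small ball about $x_0$ is admissible or disjoint from $U$.

If $x_0\in\partial U$, choose Cartesian coordinates in which $x_0=0$ and the
tangent plane is $\{x_n=0\}$. In a small cylinder
$Z=\{|x'|<\rho,\ |x_n|<\rho\}$, the boundary is then a graph $x_n=\varphi(x')$
with $\varphi(0)=0$ and $|\nabla\varphi|\leq\kappa$. Each of the two sides
\[
Z^\pm:=\{x\in Z:\ \pm(x_n-\varphi(x'))>0\}
\]
is connected and misses $\partial U$, so it lies in $U$ or is disjoint from $U$.
Let $r:=\rho/(2M+1)$. If $x\in Z^\pm\cap B(0,r)$ and $y\in\Gamma(\pm e_n,2Mr)$,
then $|x+y|<\rho$ and
\[
\pm\bigl(x_n+y_n-\varphi(x'+y')\bigr)>|y_n|-\kappa|y'|>0,
\]
so $x+y\in Z^\pm$. Hence $Z^\pm\cap B(0,r)$ is admissible whenever
$Z^\pm\subseteq U$.
\end{proof}

Together, Proposition~\ref{key} and Lemma~\ref{cover} show that
\begin{equation}\label{smooth}
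\int_{Q\cap\Omega}u^{-\beta}\,dx<+\infty\quad
\text{if $Q$ is compact and $\partial\Omega$ is $C^1$ on $Q\cap\partial\Omega$.}
\end{equation}

\section{Piecewise smooth domains with conical singularities}\label{s3}

A conical point now requires only the invariance of a cone under dilations.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By \eqref{smooth}, it is enough to show that $u^{-\beta}$ is integrable near each
exceptional point. Place such a point at the origin, so that
$\Omega\cap B(0,r)=K\cap B(0,r)$ for some $r>0$ and some open cone $K$. The
boundary of $K$ is $C^1$ in a punctured neighbourhood of $0$, and hence, by
dilation, everywhere except at $0$.

By Lemma~\ref{cover}, the set $K\cap\{1\leq|x|\leq2\}$ is covered by sets
$E_1,\dots,E_m$ admissible for $K$. The dilates $2^{-k}E_j$ are also admissible
for $K$. For all $k$ from some $k_0$ on, these dilates and their attached cones
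lie in $B(0,r)$, so they are admissible for $\Omega$. Together they cover all
points of $\Omega$ in some ball $B$ about $0$. Proposition~\ref{key} gives
\[
\int_{\Omega\cap B}u^{-\beta}\,dx\leq\frac{(2n)^\beta}{(1-\beta)^2}
\sum_{j=1}^m({\rm diam}\,E_j)^{n-2\beta}\sum_{k\geq k_0}2^{-k(n-2\beta)},
\]
which is finite because $2\beta<2\leq n$.
\end{proof}

\section{Results for other classes of nonsmooth domains}

\subsection{The case of polyhedral domains}\label{s41}

Suppose that the ball having the segment $[\xi,\eta]$ as a diameter lies in
$\Omega$. The function $w(y)=(y-\xi)\cdot(\eta-y)$ vanishes on the boundary of
this ball, and $\Delta w=-2n$. By Lemma~\ref{comp},
\begin{equation}\label{ball}
2n\,u(x)\geq|x-\xi|\,|x-\eta|\qquad
\text{for $x$ in the open segment $(\xi,\eta)$.}
\end{equation}

\begin{proposition}\label{two}
Let $\partial\Omega\subseteq H_1\cup\dots\cup H_m$, where the $H_i$ are distinct
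hyperplanes and $m\geq2$, and put $d_i:={\rm dist}(\cdot,H_i)$. Then
\[
2n\,u\geq\min_{i\neq j}d_id_j\qquad\text{in }\Omega.
\]
\end{proposition}

\begin{proof}
Fix $x\in\Omega$ and relabel so that $a:=d_1(x)$ and $b:=d_2(x)$ satisfy
$a\leq b\leq d_i(x)$ for all $i\geq2$. We may assume that $a>0$. Choose
coordinates in which $x=0$ and $H_1=\{y_n=-a\}$, and let $B$ be the ball with
diameter $[-ae_n,be_n]$. It lies in $\{y_n>-a\}$, so it misses $H_1$. Its centre
is $\frac{b-a}2e_n$ and its radius is $\frac{a+b}2$, so it lies in $B(0,b)$ and
misses all the other hyperplanes. Thus $B$ contains $x$ and misses
$\partial\Omega$, whence $B\subseteq\Omega$. Now \eqref{ball} gives
$2n\,u(x)\geq ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Proposition~\ref{two},
\[
u^{-\beta}\leq(2n)^\beta\sum_{i<j}(d_id_j)^{-\beta}.
\]
Every term is integrable over bounded sets, because $\beta<1$. Indeed, if $H_i$
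and $H_j$ are not parallel, an affine change of variables turns the term into
$|y_1|^{-\beta}|y_2|^{-\beta}$. If they are parallel, at distance $2s$ from each
other, then $\max\{d_i,d_j\}\geq s$ and the term is at most
$s^{-\beta}(d_i^{-\beta}+d_j^{-\beta})$.
\end{proof}

\subsection{Domains with outward cusps}\label{s42}

Let $\Omega$ have the shape described in Theorem~\ref{main}(iii). We show that
\eqref{fin} is equivalent to
\begin{equation}\label{cusp}
\int_0^1f(t)^{n-1-2\beta}\,dt<+\infty.
\end{equation}
This is all that is needed, since the exponent in \eqref{cusp} is nonnegative
unless $n=2$ and $\beta>1/2$. For $0<h\leq1$ write
$D_h:=\{x\in\Omega:\,x_n<h\}$.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
\emph{Sufficiency.} The function
\[
w(x):=(1-x_n)\bigl(f(x_n)^2-|x'|^2\bigr)
\]
is positive in $D_1$ and vanishes on $\partial D_1$. Its Laplacian is bounded in
$D_1$, because $f\in C^2([0,1])$. By Lemma~\ref{comp}, $w\leq Au$ in $D_1$ for
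some $A>0$. The substitution $x=(f(t)y',t)$ gives
\[
\int_{D_1}u^{-\beta}\,dx\leq A^\beta
\int_{|y'|<1}\frac{dy'}{(1-|y'|^2)^{\beta}}\,
\int_0^1\frac{f(t)^{n-1-2\beta}}{(1-t)^\beta}\,dt.
\]
This is finite under \eqref{cusp}, since $\beta<1$ and $f(1)>0$. The rest of
$\Omega$ is handled by \eqref{smooth} with $Q=\overline\Omega\cap\{x_n\geq1\}$.

\emph{Necessity.} As $f(0)=f'(0)=0$, there is $h\in(0,1)$ such that
$(f^2)''\leq1/2$ on $[0,h]$. The function $v(x):=2f(x_n)^2-|x'|^2$ then satisfies
\[
\Delta v\leq1-2(n-1)\leq-1\quad\text{and}\quad
f(x_n)^2\leq v\leq2f(x_n)^2\qquad\text{on }\overline{D_h}.
\]
We use the standard fact that the solution of \eqref{SV} is bounded, and tends to
$0$ at every boundary point where $\Omega$ satisfies an exterior cone condition
\cite[Theorems~8.15 and~8.27]{GT}. That condition holds at all boundary points
with $x_n<1$. Choose $A\geq1$ with $Af(h)^2\geq\sup u$. Then $u-Av$ is
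subharmonic in $D_h$ and nonpositive on $\partial D_h$. Hence
$u\leq Av\leq2Af(x_n)^2$ in $D_h$, and
\[
\int_{D_h}u^{-\beta}\,dx\geq c\int_0^hf(t)^{n-1-2\beta}\,dt
\]
for some $c>0$. Since $f$ is continuous and positive on $[h,1]$, \eqref{fin}
implies \eqref{cusp}.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{remark}
The arguments are local, so finitely many cusps and conical points may occur in
the same domain. For a cusp whose profile is given on $[0,h]$, replace the factor
$1-x_n$ by $h-x_n$. Also, the proofs of finiteness apply to every positive
$u\in C^2(\Omega)$ with $\Delta u\leq-1$, since Lemma~\ref{comp} does.
\end{remark}

\subsection{A uniform estimate for convex domains}\label{s43}

Consider convex sets with $B(0,1)\subseteq\Omega\subseteq B(0,C_n)$. It is left
open in \cite[\S1.2]{CMMR} whether the integral in \eqref{fin} is bounded in
terms of $n$ and $\beta$ alone for all $\beta<1$; this is proved there for
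$\beta<1/2$. Inequality \eqref{ball} gives a positive answer. The geometric input
is \eqref{roll} below, which is due to McMullen \cite{Mc} (see also \cite{SW}).
We include its proof for polytopes.

\begin{theorem}
If $\Omega\subseteq\R^n$ is bounded, open and convex, with inradius $r$, then
\[
\int_\Omega u^{-\beta}\,dx\leq
\frac{n^2(2n)^\beta}{(1-\beta)^2}\,r^{-2\beta}\,|\Omega|.
\]
\end{theorem}

\begin{proof}
The set $\Omega$ is an increasing union of open convex polytopes whose inradii
tend to $r$. It therefore suffices to bound $\int_Pu^{-\beta}\,dx$ for such a
polytope $P\subseteq\Omega$, with the inradius and volume of $P$ on the right.
After translating and dilating $\Omega$, we may assume that $B(0,1)$ is a largest
ball in $P$. Let $\sigma$ denote surface measure. Splitting $P$ into pyramids
with apex $0$ shows that $\sigma(\partial P)\leq n|P|$.

For $z$ in the relative interior of a facet with inward unit normal $\nu$, let
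$\rho(z)\in(0,1]$ be the largest $t$ with $B(z+t\nu,t)\subseteq P$. Taking a
nearest boundary point $z$, we can write each $x\in P$ as $z+s\nu$ with
$s={\rm dist}(x,\partial P)\leq\rho(z)$. For $0<s\leq\rho(z)$, \eqref{ball} gives
$2n\,u(z+s\nu)\geq s(2\rho(z)-s)\geq s\rho(z)$. Integrating facet by facet, and
using $\rho^{1-2\beta}\leq\rho^{-\beta}$, we get
\begin{equation}\label{normal}
\int_Pu^{-\beta}\,dx\leq(2n)^\beta\int_{\partial P}\int_0^{\rho}
(s\rho)^{-\beta}\,ds\,d\sigma
\leq\frac{(2n)^\beta}{1-\beta}\int_{\partial P}\rho^{-\beta}\,d\sigma.
\end{equation}

For $0<t<1$, the convex set $P_t:=\{x\in P:\,{\rm dist}(x,\partial P)>t\}$
contains $(1-t)P$. Each point of $\partial P_t$ has the form $z+t\nu$ with
$\rho(z)\geq t$, and $z\mapsto z+t\nu$ is a translation on each facet. Since the
surface area of convex bodies is monotone under inclusion,
\begin{equation}\label{roll}
\sigma(\{\rho\geq t\})\geq\sigma(\partial P_t)\geq(1-t)^{n-1}\sigma(\partial P).
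\end{equation}
Thus $\sigma(\{\rho<t\})\leq(n-1)\,t\,\sigma(\partial P)$, and
\[
\int_{\partial P}\rho^{-\beta}\,d\sigma
=\sigma(\partial P)+\beta\int_0^1\frac{\sigma(\{\rho<t\})}{t^{1+\beta}}\,dt
\leq\frac{n\,\sigma(\partial P)}{1-\beta}\leq\frac{n^2|P|}{1-\beta}.
\]
Inserting this in \eqref{normal} finishes the proof.
\end{proof}

\end{document}
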